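\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\renewcommand\P{\mathbb P}
\newcommand\call{\mathcal L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand\subclass[1]{{\renewcommand\thefootnote{}\footnotetext{\textit{Mathematics Subject Classification (2020):} #1.}}}

\begin{document}

\title{Half grids in $\P^3$ and sets of points with rational angles}
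\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most known sets of points in complex $\P^3$ whose general projection is a complete intersection are distributed evenly over skew lines. Those which are not grids are called half grids. In 2022 Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond built an infinite series of them from roots of unity. A year later, with De Poi and Ilardi, they asked whether this standard construction accounts for all half grids with two transversals and one cyclic orbit on each line.

In this note we show that the answer is positive for half grids on at least $340$ lines, whatever the number of points, and negative in general. In fact we classify all half grids on at least $340$ lines, with no assumption on transversals. We also classify the configurations of skew lines whose group has odd order, and we determine the maximal number of skew lines with a given cyclic group. The proofs pass through Euclidean geometry. We show that a finite planar set of at least $339$ points, all of whose angles are rational multiples of $\pi$, either consists of vertices of a regular polygon and possibly its centre, or has all but at most two points on a line.
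\end{abstract}

\subclass{14N20, 14M10, 52C10, 11R18}

\section{Introduction}
A finite set in $\P^3$ is \emph{geproci} if its projection to a plane from a general point is a complete intersection. The systematic study of such sets began with the work of Chiantini and Migliore \cite{CM}. Half grids, which are geproci sets for which one of the two curves is the image of a union of skew lines, were introduced by Pokora, Szemberg and Szpond \cite{PSS}. According to the recent survey \cite{Survey}, they comprise all but three of the known non-degenerate geproci sets in characteristic zero which are not grids.

An infinite series of half grids, the \emph{standard construction}, was found in \cite{Conf}. The subsequent article \cite{Comb} attaches a group to any configuration of skew lines and reduces the classification of half grids to that of configurations with a finite group. In \cite{Two} it is asked whether the standard construction is maximal, and whether it gives all half grids with two transversals and one cyclic orbit on each line. The first question is answered there for at most $11$ points on each line and the second for $4$ points. We recall both in Section \ref{sec: standard}. More recently, Favacchio \cite{Fav} excluded dihedral groups. It was then proved in \cite{Enum} that a configuration with a group of order $m>1$ has at most $(m-2)(m-1)^2+2$ lines, and that a finite group of more than $201\,900$ lines is cyclic. The cyclic case is thus the one which governs large half grids.

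Our main result is Theorem \ref{thm: main}. It says that any $340$ or more skew lines with a finite non-trivial group belong to the standard construction. The point is that the threshold does not depend on the group. All half grids on that many lines are listed in Corollary \ref{cor: half grids}. For groups of odd order no threshold is needed, and Theorem \ref{thm: odd} gives the complete list, with a single exceptional series on $6$ lines. This series and a half grid on $14$ lines show that the second question of \cite{Two} has a negative answer in general. In another direction, Theorem \ref{thm: bound} replaces the cubic bound above, for cyclic groups, by the sharp bound $2\lfloor m/2\rfloor+2$. This answers the first question positively. We do not determine the non-standard configurations of fewer than $340$ lines with a group of even order.

In Section \ref{sec: group} we show that skew lines with a finite cyclic group correspond to planar sets whose angles are rational multiples of $\pi$. For four points such sets are governed by the work of Poonen and Rubinstein on diagonals of regular polygons \cite{PR}. Vectors in $\R^3$ forming rational angles were classified by Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR}. Corollary \ref{cor: plane} describes the large planar sets. The shapes which occur in it are also the exceptions in a recent theorem of Bhowmick, Roche-Newton and Warren \cite{BRW} on large sets of $n$ points with fewer than $n^{1+c}$ pinned angles. Their theorem applies in our situation when $m$ is below roughly $n^{1+c}$, whereas here $m$ is arbitrary. Our argument, given in Section \ref{sec: circles}, averages a spectral inequality for cross ratios over the Galois conjugates of the set.

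The ground field is $\C$ throughout. We write $\mu_m$ for the group of $m$-th roots of unity and $\mu_\infty$ for the group of all roots of unity.

\section{The standard construction -- an outline}\label{sec: standard}
A \emph{grid} is the set of intersection points of two families of skew lines, where each line of one family meets each line of the other. We follow \cite{Two} in not counting grids among half grids.

\begin{definition}[Half grid]
Let $a,n\geq3$. An \emph{$[a,n]$-half grid} is a set $Z\subset\P^3$, other than a grid, which consists of $a$ points on each of $n$ skew lines, and whose general projection is the complete intersection of the images of these lines with a curve of degree $a$. A \emph{transversal} is a line meeting all $n$ lines.
\end{definition}

For $s=[s_0:s_1]\in\P^1$, which we identify with $s_1/s_0\in\C\cup\{\infty\}$, consider the line
$$\Lambda_s=\left\{[\alpha s_0:\alpha s_1:\beta\bar s_0:\beta\bar s_1]\;:\;[\alpha:\beta]\in\P^1\right\}.$$
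These are the complexified fibres of the Hopf fibration. They are pairwise skew and all of them meet the lines $T_1=V(x,y)$ and $T_2=V(z,w)$. For $S\subset\P^1$ we put $\Lambda(S)=\{\Lambda_s: s\in S\}$. If $g\in{\rm GL}_2(\C)$, then the block matrix $\diag(g,\bar g)$ takes $\Lambda_s$ to $\Lambda_{gs}$. So M\"obius equivalent sets give projectively equivalent configurations. The maps $\delta_c=\diag(1,1,c,c)$ with $c\in\C^*$ preserve every $\Lambda_s$ and act transitively on $\Lambda_s\setminus(T_1\cup T_2)$.

For $m\geq3$ let
$$S_m=\mu_m\cup\{0\}\ \text{ if $m$ is odd},\qquad S_m=\mu_m\cup\{0,\infty\}\ \text{ if $m$ is even}.$$
Thus $|S_m|=2\lfloor m/2\rfloor+2$. Up to the order of coordinates, the standard construction of \cite{Conf}, see also \cite[Section 5]{Two}, is the half grid $Z_m$ on the lines $\Lambda(S_m)$ formed by the points
$$[1:s:\beta:\beta\bar s],\qquad [1:0:-\beta:0],\qquad\text{and, if $m$ is even,}\quad[0:1:0:-\beta],$$
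where $s,\beta\in\mu_m$. The points of the first kind lie on the smooth quadric $xz=yw$.

The following two questions close the article \cite{Two}.

\begin{question}[Chiantini et al., {\cite[Section 5]{Two}}]\label{q: maximal}
Is it true for all $m$ that $Z_m$ cannot be extended, by adding further lines, to a half grid with $m$ points on each line?
\end{question}

\begin{question}[Chiantini et al., {\cite[Section 5]{Two}}]\label{q: standard}
Let $Z$ be an $[a,n]$-half grid with two transversals, whose points on each line form a single orbit of the cyclic group of order $a$ fixing the points on the transversals. Must $Z$ be contained in $Z_a$, up to projective equivalence?
\end{question}

\section{The group of skew lines and rational angles}\label{sec: group}
Let $\call$ be a set of $n\geq3$ skew lines. For distinct $L,L',L''\in\call$, projection from $L''$ gives an isomorphism $L\to L'$, namely $p\mapsto\langle p,L''\rangle\cap L'$. The compositions of such maps which lead from a fixed line back to itself form a group $G_\call\subset{\rm PGL}_2(\C)$. Up to conjugation it does not depend on the line. The \emph{orbit} of a point of $\bigcup\call$ is the set of its images under all compositions. We use the following result, see also \cite[Theorem 4.3]{Survey}.

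\begin{theorem}[{\cite[Theorem 3.0.3]{Comb}}]\label{thm: orbits}
Let $Z$ consist of $a$ points on each line of $\call$. A general projection of $Z$ is the complete intersection of the images of these lines with a curve of degree $a$ if and only if $Z$ is a union of orbits.
\end{theorem}

We recall the matrix description of $G_\call$ from \cite{Fav}. Write $\C^4=\C^2\oplus\C^2$ and let $L_\infty=\{(0,v)\}$ and $L_M=\{(v,Mv)\}$ for a $2\times2$ matrix $M$. In suitable coordinates $\call$ consists of $L_\infty$ and of lines $L_M$, where $M$ runs over a set $\mathcal M$ containing $0$ and $I$. In terms of the parameter $[v]\in\P^1$, projection from $L_K$ is given by $(N-K)^{-1}(M-K)$ as a map $L_M\to L_N$, and by $M-K$ as a map $L_M\to L_\infty$. Projection from $L_\infty$ is the identity. Therefore
\begin{equation}\label{eq: generators}
G_\call=\left\langle\,[M-N]\;:\;M,N\in\mathcal M,\ M\neq N\,\right\rangle,
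\end{equation}
and an orbit consists of the same $G_\call$-orbit of parameters on every line.

In particular, $G_\call$ is trivial exactly when all $M\in\mathcal M$ are scalar, that is, when $\call$ lies on a smooth quadric. Finite unions of orbits are then grids. So the group of a half grid is non-trivial. It is also finite, because it permutes $a\geq3$ points of a line.

The next lemma sharpens the count made in \cite{Enum}. The exclusion of dihedral groups is due to Favacchio \cite{Fav}.

\begin{lemma}[Non-cyclic groups]\label{lem: noncyclic}
If $G_\call$ is finite and not cyclic, then it is $A_4$, $S_4$ or $A_5$, and $n\leq97$.
\end{lemma}
\begin{proof}
Call an \emph{axis} the pair of fixed points of a non-trivial element of $G_\call$. Its \emph{order} is the order of the cyclic subgroup fixing both points. Let $M\in\mathcal M$ be non-scalar. Then $[M]$ and $[M-I]$ are distinct non-trivial elements with the same axis, so this axis has order at least $3$. A dihedral group, including the group of order $4$, has at most one such axis. In that case all matrices of $\mathcal M$ would be diagonal in a common basis, and $G_\call$ would be cyclic by \eqref{eq: generators}. This leaves $A_4$, $S_4$ and $A_5$.

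The pair $([M],[M-I])$ determines $M$, since $I$ can be written in at most one way as a combination of two linearly independent matrices. An axis of order $e$ therefore accounts for at most $(e-1)(e-2)$ non-scalar matrices. For the three groups this gives at most $4\cdot2=8$, $3\cdot6+4\cdot2=26$ and $6\cdot12+10\cdot2=92$ such matrices. For a fixed non-scalar $M$, the classes $[M-cI]$ with $cI\in\mathcal M$ are distinct, non-trivial and share an axis. Hence $\mathcal M$ contains at most $4$ scalar matrices. Together with $L_\infty$ we get $n\leq97$.
\end{proof}

We turn to cyclic groups. By a \emph{circle} we mean a circle on the Riemann sphere $\P^1$, so that a real line in $\C$ together with $\infty$ is a circle.

\begin{definition}[Rational set]
For a finite set $S\subset\P^1$ with $|S|\geq3$, let $\Gamma(S)$ be the group generated by the numbers $\lambda/\bar\lambda$, where $\lambda$ runs over the cross ratios of quadruples of distinct points of $S$. We say that $S$ is \emph{rational of order $m$} if $\Gamma(S)=\mu_m$.
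\end{definition}

This notion is M\"obius invariant, and the order is $1$ exactly when $S$ lies on a circle. For distinct $s,t\in\C$ put
$$\zeta_{st}=(s-t)/(\bar s-\bar t).$$
This is $e^{2i\theta}$, where $\theta$ is the angle between the real axis and the line $st$. If $\infty\in S$, then $\Gamma(S)$ is generated by the quotients $\zeta_{st}/\zeta_{su}$, and it contains all quotients $\zeta_{st}/\zeta_{uv}$. So $\Gamma(S)\subset\mu_m$ means that all angles between lines spanned by $S\setminus\{\infty\}$ are multiples of $\pi/m$. In particular the order is never $2$. If $0,1,\infty\in S$, then $\Gamma(S)$ is generated by the $\zeta_{st}$ themselves.

\begin{proposition}[Cyclic groups and rational sets]\label{prop: dictionary}
For every finite $S\subset\P^1$ with $|S|\geq3$ we have $G_{\Lambda(S)}\cong\Gamma(S)$. Conversely, if $G_\call$ is cyclic of order $m>1$, then $\call$ is projectively equivalent to $\Lambda(S)$ for a rational set $S$ of order $m$.
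\end{proposition}
\begin{proof}
We may assume that $0,1,\infty\in S$. Exchanging the two middle coordinates turns $\Lambda_\infty$ into $L_\infty$ and $\Lambda_s$ into $L_M$ with $M=\diag(s,\bar s)$. By \eqref{eq: generators} the group is generated by the classes of $\diag(\zeta_{st},1)$. This is the first claim.

For the converse, conjugate $\mathcal M$ so that $G_\call$ consists of the classes of $\diag(\xi,1)$ with $\xi\in\mu_m$. Every $M\in\mathcal M$ is then of the form $\diag(s,s')$, and by \eqref{eq: generators} any two of them satisfy
$$|s-t|=|s'-t'|.$$
So $s\mapsto s'$ is an isometry between two subsets of the Euclidean plane, and it extends to an isometry of the plane. It fixes $0$ and $1$, and it is not the identity because $m>1$. Hence it is complex conjugation.
\end{proof}

\section{The number of lines in a half grid}
Ungar \cite{Ungar} proved that $N$ non-collinear points in the real plane span lines of at least $2\lfloor N/2\rfloor$ directions. Through Proposition \ref{prop: dictionary} this becomes a statement about skew lines.

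\begin{theorem}[Sharp bound for cyclic groups]\label{thm: bound}
If $n$ skew lines have a cyclic group of order $m>1$, then $m\geq3$ and
$$n\leq2\lfloor m/2\rfloor+2.$$
Equality holds for $\Lambda(S_m)$.
\end{theorem}
\begin{proof}
We may assume that the lines are $\Lambda(S)$, where $S$ is rational of order $m$ and contains $\infty$. The other $n-1$ points are not collinear and span at most $m$ directions. Thus $m\geq3$ and $2\lfloor(n-1)/2\rfloor\leq m$, which is the bound.

For $u,v$ on the unit circle we have
\begin{equation}\label{eq: chords}
\zeta_{uv}=-uv\qquad\text{and}\qquad\zeta_{0u}=u^2.
\end{equation}
Hence $\Gamma(S_m)\subset\mu_m$. Here, for odd $m$, one uses that the signs cancel in the cross ratio of four finite points. Moreover, for distinct $u,v,w$ on the unit circle,
\begin{equation}\label{eq: centre}
\lambda=\frac{u(v-w)}{v(u-w)}\qquad\text{satisfies}\qquad\lambda/\bar\lambda=u/v.
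\end{equation}
This $\lambda$ is a cross ratio of $0,u,v,w$, so $S_m$ has order exactly $m$.
\end{proof}

\begin{corollary}[Maximality of the standard construction]\label{cor: maximal}
An $[a,n]$-half grid satisfies $n\leq2\lfloor a/2\rfloor+2$ if it has two transversals or if $a\geq96$. The answer to Question \ref{q: maximal} is positive.
\end{corollary}
\begin{proof}
If the group is cyclic of order $m$, then one of the $a\geq3$ points on a line has an orbit of length $m$. So $m\leq a$ and Theorem \ref{thm: bound} applies. A transversal gives a fixed point of the group, so two transversals force the group to be cyclic. If the group is not cyclic, then $n\leq97$ by Lemma \ref{lem: noncyclic}. This proves the first claim.

The group of an extension of $Z_m$ contains an element of order $m$ and preserves a set of $m$ points in $\P^1$. If it were not cyclic, then $m\leq5$. The shortest orbits of $A_4$, $S_4$ and $A_5$ have $4$, $6$ and $12$ points, so the group would be $A_4$ and $m=4$. But $A_4$ has no element of order $4$. Thus the group is cyclic, and the bound leaves no room for another line.
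\end{proof}

\begin{remark}
The first claim fails without any assumption, since the Klein configuration of $60$ points is a $[6,10]$-half grid \cite{PSS}.
\end{remark}

\section{Circles in sets with rational angles}\label{sec: circles}
In this section we show that a fixed proportion of any rational set lies on one circle. We begin with an inequality which holds for all finite subsets of $\P^1$.

Let $S$ consist of $n\geq3$ points, represented by vectors $v_1,\ldots,v_n\in\C^2$, and put $d_{ij}=\det(v_i,v_j)$. Let $\mathcal Q$ be the set of quadruples of indices $(i,j,p,q)$ such that $\{i,p\}\cap\{j,q\}=\emptyset$. For $x=(i,j,p,q)\in\mathcal Q$ put
$$\lambda_x=\frac{d_{ij}d_{pq}}{d_{pj}d_{iq}}\qquad\text{and}\qquad\omega_x=\lambda_x/\bar\lambda_x.$$
These numbers are M\"obius invariant and independent of the representatives. If $i=p$ or $j=q$, then $\omega_x=1$. Otherwise $\lambda_x$ is a cross ratio, and $\omega_x=1$ exactly when the four points lie on a circle.

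The following normalization is well known, compare Hersch \cite{Hersch}.

\begin{lemma}[Balancing]\label{lem: balance}
After a M\"obius transformation, $S$ is represented by unit vectors with $\sum_{i,j}|d_{ij}|^2=n^2/2$.
\end{lemma}
\begin{proof}
Start with unit vectors $v_i$. Since no two are proportional, there is $\eta>0$ such that every unit vector $e$ satisfies $|\langle v_i,e\rangle|\geq\eta$ for all but at most one $i$. If $g\in{\rm SL}_2(\C)$ has singular values $\rho\geq1$ and $\rho^{-1}$, it follows that
$$\prod_i|gv_i|\geq\eta^{n-1}\rho^{n-2}.$$
So this product attains a minimum on ${\rm SL}_2(\C)$. Apply a minimizing $g$ and rescale the vectors to length $1$. Differentiating along traceless Hermitian matrices shows that $\sum_iv_iv_i^*$ is scalar, hence equal to $\frac n2I$. The trace of its square is $\sum_{i,j}|\langle v_i,v_j\rangle|^2=n^2/2$. It remains to note that $|d_{ij}|^2=1-|\langle v_i,v_j\rangle|^2$.
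\end{proof}

From now on let
$$r=\tfrac{15}{16}\qquad\text{and}\qquad f(\omega)=-\log|1-r\omega|=\sum_{k\geq1}\frac{r^k}{k}\operatorname{Re}(\omega^k)\quad\text{for }|\omega|=1.$$

\begin{proposition}[An inequality for cross ratios]\label{prop: inequality}
Every set of $n\geq3$ points in $\P^1$ satisfies
$$\sum_{x\in\mathcal Q}f(\omega_x)\geq0.17\,n^4.$$
\end{proposition}
\begin{proof}
Choose the vectors as in Lemma \ref{lem: balance} and put $\tau_k=n^{-2}\sum_{i,j}|d_{ij}|^{2k}$. Then $\tau_1=1/2$, and $0<\tau_4\leq\tau_2$ because $|d_{ij}|\leq1$. For $k\geq1$ consider the $n\times n$ matrices $A_k$ and $B_k$ with zero diagonal and with entries
$$(A_k)_{ij}=(d_{ij}/\bar d_{ij})^k,\qquad(B_k)_{ij}=d_{ij}^{\,2k}\qquad\text{for }i\neq j.$$
We denote by $\|\cdot\|_p$ the Schatten norm, that is, the $\ell^p$ norm of the singular values. Direct expansion gives
\begin{equation}\label{eq: traces}
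\|A_k\|_4^4=\tr\left((A_kA_k^*)^2\right)=\sum_{x\in\mathcal Q}\omega_x^k,\qquad\tr(A_kB_k^*)=n^2\tau_k,\qquad\|B_k\|_2^2=n^2\tau_{2k}.
\end{equation}

We have $d_{ij}=v_i^TJv_j$ for a unitary matrix $J$. Hence $B_k=V^TJ^{\otimes2k}V$, where the columns of $V$ are the unit vectors $v_i^{\otimes2k}$. It follows that $\|B_k\|_1\leq\|V\|_2^2=n$. H\"older's inequality, used first for Schatten norms and then for the singular values of $B_k$, yields
$$(n^2\tau_k)^4\leq\|A_k\|_4^4\,\|B_k\|_{4/3}^4\leq\|A_k\|_4^4\,\|B_k\|_1^2\,\|B_k\|_2^2\leq\|A_k\|_4^4\;n^4\tau_{2k}.$$
For $k=1$ and $k=2$ we obtain
$$\|A_1\|_4^4\geq\frac{n^4}{16\tau_2}\qquad\text{and}\qquad\|A_2\|_4^4\geq n^4\tau_2^3.$$
By \eqref{eq: traces} we have $\sum_xf(\omega_x)=\sum_k\frac{r^k}{k}\|A_k\|_4^4$, and all terms of this series are non-negative. Keeping the first two and using the inequality of arithmetic and geometric means, we get
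$$\frac1{n^4}\sum_{x\in\mathcal Q}f(\omega_x)\geq3\cdot\frac{r}{48\tau_2}+\frac{r^2\tau_2^3}{2}\geq4\left(\frac{r^5}{2\cdot48^3}\right)^{1/4}.$$
Finally, $r^5/(2\cdot48^3)>3.27\cdot10^{-6}>0.0425^4$.
\end{proof}

We now bound the same sum from above by arithmetic. Comparing a smoothed logarithm with the norm of an algebraic integer is a familiar device in the study of the distribution of Galois conjugates.

\begin{theorem}[Rich circles]\label{thm: circle}
Let $S$ be a rational set of $n$ points and let $\kappa$ be the largest number of its points on a circle. Then $n<20(\kappa-1)$.
\end{theorem}
\begin{proof}
Let $m$ be the order of $S$. If $m=1$, then $\kappa=n$ and there is nothing to prove. Let $m>1$ and assume that $0,1,\infty\in S$.

We claim that the finite points of $S$ lie in the field $K=\Q(\mu_m)$. Let $s,t,u\in S$ be finite and not collinear, with $t,u\in K$. The equations
$$s-t=\zeta_{st}(\bar s-\bar t),\qquad s-u=\zeta_{su}(\bar s-\bar u)$$
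form a non-singular linear system for $(s,\bar s)$ with coefficients in $K$. So $s\in K$. For non-real $s$ we take $t=0$ and $u=1$. For real $s\neq0$ we then take $t=0$ and a non-real $u\in S$. This proves the claim.

Every $\sigma\in{\rm Gal}(K/\Q)$ commutes with complex conjugation. Thus $\sigma(S)$ is a set of $n$ distinct points whose invariants are the numbers $\sigma(\omega_x)$. We apply Proposition \ref{prop: inequality} to each $\sigma(S)$ and take the mean over $\sigma$.

If $\omega_x=1$, the mean of $f(\sigma(\omega_x))$ is $\log16$. If $\omega_x\neq1$, then $1-\omega_x$ is a non-zero algebraic integer, so $\prod_\sigma|1-\sigma(\omega_x)|\geq1$. On the unit circle we have
$$|1-r\omega|^2=(1-r)^2+r|1-\omega|^2\geq r|1-\omega|^2.$$
Hence in this case the mean of $f(\sigma(\omega_x))$ is at most $-\frac12\log r<0.0323$.

Let $D$ be the number of $x\in\mathcal Q$ with $\omega_x=1$. Since $|\mathcal Q|\leq n^4$ and $\log16<2.7733$, we obtain
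$$0.17\,n^4\leq2.7733\,D+0.0323\,(n^4-D).$$
That is, $0.1377\,n^4\leq2.741\,D$, and so $D>n^4/20$.

On the other hand, at most $2n^3$ quadruples have $i=p$ or $j=q$. Three points determine a circle, so at most $(\kappa-3)n^3$ ordered quadruples consist of distinct points of a circle. Therefore $D\leq(\kappa-1)n^3$, and the assertion follows.
\end{proof}

\section{Half grids on many lines}
It remains to understand rational sets with a rich circle. For this we need a bound obtained by the method of Beukers and Smyth \cite{BS}.

\begin{theorem}[Hubbard, \cite{Hubbard}]\label{thm: Hubbard}
A M\"obius transformation which is not of the form $s\mapsto\xi s^{\pm1}$ with $\xi\in\mu_\infty$ maps at most $18$ roots of unity to roots of unity.
\end{theorem}

\begin{lemma}[Recognizing the standard sets]\label{lem: standard}
Let $S$ be a rational set of order $m>1$. Suppose that a circle $C$ contains either all but one point of $S$, or at least $19$ points of $S$. Then $S$ is M\"obius equivalent to a subset of $S_m$.
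\end{lemma}
\begin{proof}
The set $S$ is not contained in a circle, so $|S|\geq4$, and in both cases $|S\cap C|\geq3$. For each $p\in S\setminus C$ choose a M\"obius transformation $\gamma_p$ which takes $C$ to the unit circle, $p$ to $0$, and some point of $S\cap C$ to $1$. By \eqref{eq: centre} we have $\gamma_p(S\cap C)\subset\mu_m$. If $p$ is the only point of $S$ off $C$, we are done.

Otherwise let $q\neq p$ be another such point. The transformation $\gamma_q\gamma_p^{-1}$ maps at least $19$ roots of unity to roots of unity. By Theorem \ref{thm: Hubbard} it preserves $\{0,\infty\}$. It takes $\gamma_p(q)\neq0$ to $0$, so $\gamma_p(q)=\infty$. Thus $q$ is unique, and $\gamma_p(S)$ consists of $0$, $\infty$ and a subset of $\mu_m$. For distinct $u,v$ in this subset, \eqref{eq: chords} gives $-v/u=\zeta_{uv}/\zeta_{0u}\in\mu_m$. Hence $m$ is even and $\gamma_p(S)\subset S_m$.
\end{proof}

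\begin{theorem}[Large configurations are standard]\label{thm: main}
Let $n\geq340$.
\begin{itemize}
\item[(a)] A rational set of $n$ points and of order $m>1$ is M\"obius equivalent to a subset of $S_m$.
\item[(b)] If a set $\call$ of $n$ skew lines has a finite group of order $m>1$, then this group is cyclic and $\call$ is projectively equivalent to a subset of $\Lambda(S_m)$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{thm: circle} gives $\kappa-1>17$. So some circle contains at least $19$ points, and (a) follows from Lemma \ref{lem: standard}. In (b) the group is cyclic by Lemma \ref{lem: noncyclic}, and we conclude by Proposition \ref{prop: dictionary} and (a).
\end{proof}

\begin{corollary}[Classification of large half grids]\label{cor: half grids}
Every half grid on $n\geq340$ lines is projectively equivalent to a set
$$\bigcup_{s\in S}\Lambda_s\;\cap\;\bigl(\delta_{c_1}(Z_m)\cup\dots\cup\delta_{c_k}(Z_m)\cup T\bigr),$$
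where $S\subset S_m$ has $n$ points, $c_1,\ldots,c_k\in\C^*$, and $T$ is one of $\emptyset$, $T_1$, $T_2$, $T_1\cup T_2$. Conversely, all these sets are geproci. The answer to Question \ref{q: standard} is positive for $n\geq340$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm: main} we may assume that the lines are $\Lambda(S)$ with $S\subset S_m$, where $m$ is the order of their group. This group fixes the points on $T_1$ and $T_2$, and all its other orbits on a line have length $m$. By Theorem \ref{thm: orbits}, applied to $\delta_c(Z_m)$, the part of $\delta_c(Z_m)$ on $\Lambda(S)$ is closed under the projections between these lines. It has $m$ points on each line, none of them fixed, so it is a single orbit. These orbits and the two orbits on $T_1$ and $T_2$ cover the lines. The first two claims now follow from Theorem \ref{thm: orbits}.

Let $Z$ be as in Question \ref{q: standard}. Its transversals are $T_1$ and $T_2$, because the group has only two fixed points. The group preserves an orbit of $\mu_a$, so $m$ divides $a$ and $S_m\subset S_a$. After applying a suitable $\delta_c$, the sets $Z$ and $Z_a$ agree on one line of $\Lambda(S)$. Both are closed under the projections, so they agree on every line of $\Lambda(S)$.
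\end{proof}

We record also the Euclidean form of the result.

\begin{corollary}[Planar sets with rational angles]\label{cor: plane}
Let $P$ be a finite set of at least $339$ points in the Euclidean plane such that every angle formed by three of its points is a rational multiple of $\pi$. Then one of the following holds:
\begin{itemize}
\item[(i)] all but at most one point of $P$ lie on a line;
\item[(ii)] all but two points of $P$ lie on a line, and these two are mirror images in it;
\item[(iii)] $P$ consists of some vertices of a regular polygon and possibly its centre.
\end{itemize}
\end{corollary}
\begin{proof}
The set $S=P\cup\{\infty\}$ is rational. If its order is $1$, then $P$ is collinear. Otherwise Theorem \ref{thm: main} gives a M\"obius transformation $\gamma$ with $\gamma(S)\subset\mu_m\cup\{0,\infty\}$. If $\gamma(\infty)\in\mu_m$, then the preimage of the unit circle is a line, and the preimages of $0$ and $\infty$ are symmetric in it. This gives (i) or (ii). In the remaining case we may assume that $\gamma(\infty)=\infty$, composing with $s\mapsto1/s$ if necessary. Then $\gamma$ is a similarity and we get (iii).
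\end{proof}

\section{More half grids with two transversals}
On a small number of lines there are half grids which are not standard. When the group has odd order we can list them all. We use Heineken's theorem \cite{Heineken}, see also \cite{PR}: if $m$ is odd, then no three diagonals of a regular $m$-gon meet at an interior point.

\begin{lemma}\label{lem: five}
Among any five points of a rational set of odd order $m$, four lie on a circle.
\end{lemma}
\begin{proof}
View the five points on the unit sphere in $\R^3$, and suppose that no four are coplanar. None of them lies in the convex hull of the others. So by Radon's theorem the segment joining two of them, say $p$ and $q$, meets the interior of the triangle spanned by the remaining points $a,b,c$. Stereographic projection from $p$ sends $p$ to $\infty$ and $q$ into the interior of the triangle $abc$.

Let the lines $aq$, $bq$, $cq$ meet the circumcircle of this triangle again in $a'$, $b'$, $c'$. The angles between these lines and the sides of the triangle are multiples of $\pi/m$. By the inscribed angle theorem, $a,b,c,a',b',c'$ are vertices of a regular $m$-gon. Its diagonals $aa'$, $bb'$, $cc'$ meet at the interior point $q$, which contradicts Heineken's theorem.
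\end{proof}

\begin{theorem}[Groups of odd order]\label{thm: odd}
Let $\call$ be a set of skew lines whose group has odd order $m>1$. Then $\call$ is projectively equivalent to $\Lambda(S)$, where either
\begin{itemize}
\item[(a)] $S\subset S_m$, or
\item[(b)] $S=\{a,b,c,d,q,\infty\}$, where $a,b,c,d\in\mu_m$ are distinct and the lines $ab$ and $cd$ meet in $q\in\C$.
\end{itemize}
Every set as in {\rm(b)} is rational of order dividing $m$, and no five of its six lines lie on a quadric.
\end{theorem}
\begin{proof}
The group is cyclic by Lemma \ref{lem: noncyclic}, so we may assume that $\call=\Lambda(S)$ with $S$ rational of order $m$. Let $C$ be a circle containing the largest number $\kappa$ of points of $S$. If only one point lies off $C$, then Lemma \ref{lem: standard} gives (a).

Suppose that two points $p,q$ lie off $C$. Then $|S|\geq5$, and $\kappa\geq4$ by Lemma \ref{lem: five}. The circles through $p$ and $q$ divide $S\cap C$ into classes of at most two points. Three points from different classes, together with $p$ and $q$, would contradict Lemma \ref{lem: five}. So $\kappa=4$ and there are two classes $\{a,b\}$ and $\{c,d\}$. If $|S|=6$, send $p$ to $\infty$, $C$ to the unit circle and $a$ to $1$. Then \eqref{eq: chords} shows that $a,b,c,d\in\mu_m$, and we are in case (b).

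Suppose that $|S|\geq7$ and choose seven of its points. Since $\kappa=4$, each of their $21$ five-element subsets contains exactly one concyclic quadruple. Each quadruple lies in three such subsets, so there are exactly $7$ concyclic quadruples. Two of them share at most two points. Their complements are therefore seven triples, any two sharing at most one point, that is, the lines of a Fano plane. Thus the seven points, viewed on the sphere in $\R^3$, realize the dual of the Fano matroid. This is impossible, because duality preserves representability over $\R$ and the Fano plane is representable only in characteristic $2$.

Finally, in case (b) every line spanned by $a,b,c,d,q$ joins two points of $\mu_m$. So $\Gamma(S)\subset\mu_m$ by \eqref{eq: chords}. Any five of the six points include one of the quadruples $\{a,b,c,d\}$, $\{a,b,q,\infty\}$, $\{c,d,q,\infty\}$, and the circle through this quadruple contains no other point of $S$. So any five of the lines have a non-trivial group and do not lie on a quadric.
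\end{proof}

\begin{remark}
If $a$ is odd in Question \ref{q: standard}, then the group has odd order. The proof of Corollary \ref{cor: half grids} then shows that the answer is positive for every $n\neq6$. For $n=6$ it is negative for every odd $a\geq5$. Indeed, take $S$ as in (b) with $m=a$, and take the same orbit of $\mu_a$ of length $a$ as the set of parameters on each line. This is a half grid by Theorem \ref{thm: orbits}. If it were contained in $Z_a$, then five of its lines would lie on a quadric, because all points of $Z_a$ off one line do.
\end{remark}

Our last example shows that the number $340$ cannot be lowered below $15$, and that $\Lambda(S_m)$ is not the only configuration with equality in Theorem \ref{thm: bound}.

\begin{proposition}\label{prop: fourteen}
There is a $[12,14]$-half grid as in Question \ref{q: standard} which is not projectively equivalent to a subset of any $Z_m$.
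\end{proposition}
\begin{proof}
Let $S$ consist of $\infty$, the origin, the four points $(\pm1,\pm1)$, and the eight points $(t,0)$ and $(0,t)$ with $t=\pm\sqrt3\pm1$. The slopes of the lines joining $(1,1)$ to the points $(t,0)$ are $2\pm\sqrt3$ and $\pm1/\sqrt3$. The slopes of the lines joining a point $(t,0)$ to a point $(0,t')$ are $\pm1$ and $\pm2\pm\sqrt3$. Up to the symmetries of the square, every other connecting line has slope $0$ or $1$. All these slopes are tangents of multiples of $\pi/12$, and $\tan(\pi/12)=2-\sqrt3$ occurs. So $S$ is rational of order $12$.

Let $Z$ be an orbit on $\Lambda(S)$ disjoint from $T_1$ and $T_2$. It has $12$ points on each of $14$ lines and lies on no quadric. By Theorem \ref{thm: orbits} it is a half grid of the required kind. All points of $Z_m$ off two lines lie on a smooth quadric. If $Z$ were equivalent to a subset of $Z_m$, then $12$ of its lines would lie on that quadric, so $12$ points of $S$ would lie on a circle. This circle would contain at least four of the six points of $S$ on the extended real axis. It would therefore be that axis, which is absurd.
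\end{proof}

\begin{problem}
What is the largest number of skew lines with a finite non-trivial cyclic group which do not come from the standard construction? By Proposition \ref{prop: fourteen} and Theorem \ref{thm: main} it lies between $14$ and $339$.
\end{problem}

\end{document}
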